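\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Ma}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\Fit}{\operatorname{Fit}}
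\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mexc}{\ensuremath{(\mathrm{M}_{\mathrm{exc}})}}
\newcommand{\qa}[3]{\left(\frac{#1,\,#2}{#3}\right)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exceptional components by counting involutions]{Exceptional matrix components: a short classification by counting involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corveleyn, Janssens and Temmerman recently classified the finite non-nilpotent groups $G$ for which every matrix component of $\Q G$ is exceptional. We give a short proof of this classification from textbook results, with no lists of groups and no computer calculations as input. The main step is a Frobenius--Schur count of the involutions outside the Fitting subgroup. We also reprove their structure theorem and their solution of the rational isomorphism problem for these groups.
\end{abstract}

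\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rational group algebra of a finite group $G$ is a product
\[
\Q G\cong \Ma_{n_1}(D_1)\times\cdots\times\Ma_{n_\ell}(D_\ell)
\]
of matrix algebras over division algebras. The factors with $n_i\ge2$ are its \emph{matrix components}. The usual constructions of large subgroups of the unit group of $\Z G$ fail at the following ones.

\begin{definition}
An \emph{exceptional matrix algebra} is an algebra $\Ma_2(D)$, where $D$ is $\Q$, an imaginary quadratic field, or a definite quaternion algebra with centre $\Q$. We say that $\Q G$, or simply $G$, has \emph{property} \Mexc{} if all matrix components of $\Q G$ are exceptional.
\end{definition}

No condition is imposed on the division components. For the meaning of \Mexc{} in terms of the unit group of $\Z G$, see \cite{CdRZ,CJT1}. The groups with this property were studied by Corveleyn, Janssens and Temmerman in \cite{CJT2}. The purpose of this paper is to give short and self-contained proofs of their three main theorems, which we now state.

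\subsection*{The classification}
The first theorem applies to nilpotent and non-nilpotent groups alike.

\begin{maintheorem}[Theorem \ref{thm:structure}, Proposition \ref{prop:class} and Section \ref{sec:proofAB}]\label{thm:A}
Suppose that $\Q G$ has \Mexc{} and at least one matrix component. Then:
\begin{enumerate}[(1)]
\item $G=A\rtimes Q$ for an elementary abelian $3$-group $A$ and a $2$-group $Q$;
\item the class of $Q$ is at most $3$;
\item $C:=\Cen_Q(A)$ has index at most $2$ in $Q$, and $\Fit(G)=A\times C$;
\item $A=[A,Q]\times(A\cap\ZZ(G))$, and the elements of $Q\setminus C$ invert $[A,Q]$;
\item for non-nilpotent $G$, some abelian normal subgroup of $G$ has index at most $2$ in $\Fit(G)$.
\end{enumerate}
\end{maintheorem}

Following \cite{CJT2}, we refer to $(Q,C)$ as the \emph{Sylow pair} of $G$. An isomorphism of pairs is an isomorphism of the larger groups which matches the subgroups. The central result is the list of Sylow pairs in the non-nilpotent case.

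\begin{maintheorem}[Propositions \ref{prop:central}--\ref{prop:nonabelian}]\label{thm:B}
A finite non-nilpotent group $G$ has \Mexc{} exactly when it is of the form
\begin{equation}\label{eq:shape}
\begin{gathered}
G=A\rtimes Q,\quad A\text{ an elementary abelian $3$-group},\quad Q\text{ a $2$-group},\\
C:=\Cen_Q(A)\text{ of index $2$ in }Q,
\end{gathered}
\end{equation}
and either $C$ is elementary abelian, or $3\nmid|\ZZ(G)|$ and $(Q,C)$ is, up to isomorphism, in the following list, where $m\ge0$:
\begin{enumerate}[(i)]
\item $(\langle y\rangle\times E,\ \langle y^2\rangle\times E)$, where $E$ is abelian of exponent dividing $4$;
\item $(Q_8\times C_2^m,\ C_4\times C_2^m)$ and $(R\times C_2^m,\ \langle rv,r^2\rangle\times C_2^m)$, where
\[R=\langle r,v\mid r^4=v^4=1,\ r^v=r^{-1}\rangle;\]
\item $(N(i)\times C_2^m,\ C(i)\times C_2^m)$ for $1\le i\le7$, with $(N(i),C(i))$ as defined in Section \ref{sec:nonabelian};
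\item $(SD_{16}\times C_2^m,\ D_8\times C_2^m)$ and $(Q_{16}\times C_2^m,\ Q_8\times C_2^m)$.
\end{enumerate}
\end{maintheorem}

Theorem \ref{thm:B} extends the non-nilpotent part of the classification of the groups of Kleinian type \cite{JPRRZ}. The only earlier proof that we know of is the one in \cite{CJT2}. There the form \eqref{eq:shape} is derived, through \cite{CJT1}, from Amitsur's classification of the finite subgroups of division rings \cite{Amitsur} and from the list of finite groups spanning an exceptional matrix algebra \cite{EKVG}. An abelian normal subgroup of index at most $4$ is then constructed, and the associated strong Shoda pairs \cite{ORS} are analysed, partly with GAP. The resulting conditions on $Q$ are treated separately for each nilpotency class.

Our proof needs none of these tools. It has three steps.
\begin{itemize}
\item If $V\rtimes H$ has \Mexc{} and $V$ is abelian, then the orbits of $H$ on $\Irr(V)$ have length at most $2$. With Frobenius' normal complement theorem this gives \eqref{eq:shape}.
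\item For a group \eqref{eq:shape} with $3\nmid|\ZZ(G)|$, property \Mexc{} forces Gow's indicator \cite{Gow}
\[
\eps(\psi)=\frac1{|C|}\sum_{s\in Q\setminus C}\psi(s^2)
\]
to be $-1$ for every $\psi\in\Irr(C)$, apart from the linear characters that are real or $Q$-invariant.
\item The sum $\sum_\psi\eps(\psi)\psi(1)$ counts the involutions in $Q\setminus C$, so it is non-negative. For non-abelian $C$ this at once gives $|C'|=2$, and then a central elementary abelian subgroup of index $8$ in $Q$. The nine pairs in (iii) and (iv) are read off from the squares of its cosets. For abelian $C$ the same inequality yields the two pairs in (ii).
\end{itemize}
Some of the easier ingredients are adapted from \cite{CJT2} and reproved here: the conditions on linear characters in Theorem \ref{thm:criterion}, including the valuation argument at $3$, and Propositions \ref{prop:central} and \ref{prop:Qabelian}. Lemma \ref{lem:allowed}(1) is also in \cite{CJT1,CJT2}.

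\subsection*{The rational isomorphism problem}
The third theorem says how far $\Q G$ determines $G$. In it, $N(j)\times C_2^m$ acts on $A$ by inversion, with kernel $C(j)\times C_2^m$.

\begin{maintheorem}[Section \ref{sec:iso}]\label{thm:C}
Let $G=A\rtimes Q$ be non-nilpotent with \Mexc, and let $H$ be any group with $\Q H\cong\Q G$. Then $H\cong G$, unless
\[
Q\cong N(i)\times C_2^m\quad\text{and}\quad H\cong A\rtimes(N(7-i)\times C_2^m)
\]
for some $i\in\{3,4\}$ and $m\ge0$. The groups $A\rtimes(N(3)\times C_2^m)$ and $A\rtimes(N(4)\times C_2^m)$ are non-isomorphic and have isomorphic rational group algebras.
\end{maintheorem}

In \cite{CJT2} this is deduced from the Wedderburn--Artin decompositions of all groups in Theorem \ref{thm:B}, some of which are obtained by computer. We count involutions instead, and explain the exception by comparing three quotients. We do not rederive those decompositions, nor the results of \cite{CJT2} over larger fields.

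\medskip
\noindent{\it Conventions and notations.}
Groups are finite and characters are complex.
\begin{itemize}
\item $\ZZ(X)$, $X'$, $\Phi(X)$ and $\Fit(X)$ are the centre and the derived, Frattini and Fitting subgroups of $X$. The subgroup generated by the squares is $X^2$.
\item $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. For $Y\le X$ we put $\widehat Y=|Y|^{-1}\sum_{y\in Y}y$.
\item $C_n$, $D_n$, $SD_n$ and $Q_n$ are the cyclic, dihedral, semidihedral and generalised quaternion groups of order $n$.
\item $\iota(Y)$ is the number of solutions of $y^2=1$ in a subset $Y$ of a group.
\item $\zeta_n$ is a primitive $n$-th root of unity, and $\HH$ is the algebra of real quaternions.
\end{itemize}

\section{Property \texorpdfstring{\Mexc}{(Mexc)} in terms of characters}

This section lists the classical results that we use and rephrases \Mexc{} as a condition on irreducible characters.

\subsection{Recollections}
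Besides basic character theory, including the Clifford correspondence \cite[Theorem 6.11]{Isaacs}, we need the following facts.
\begin{enumerate}[(G1)]
\item If every element of odd order that normalises a $2$-subgroup of $G$ centralises it, then $G$ has a normal $2$-complement (Frobenius, \cite[Theorem 7.4.5]{Gor}).
\item An automorphism of odd order of a $2$-group $P$ is trivial if it is trivial on $P/\Phi(P)$. If a $2$-group $Q$ acts on an abelian group $A$ of odd order, then $A=[A,Q]\times\Cen_A(Q)$ \cite[Theorems 5.1.4 and 5.2.3]{Gor}.
\item A group of odd order in which all subgroups are normal is abelian (Dedekind, \cite[Satz III.7.12]{Hup}).
\item A $2$-group whose abelian normal subgroups are cyclic is cyclic, dihedral, semidihedral or generalised quaternion. If all its abelian subgroups are cyclic, for instance if it lies in a division ring, then it is cyclic or generalised quaternion \cite[Theorem 5.4.10]{Gor}.
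\end{enumerate}

Let $\chi\in\Irr(G)$ be afforded by $\rho$, and let $S(\chi)$ be the $\Q$-span of $\rho(G)$. Up to isomorphism, the algebras $S(\chi)$ are the simple components of $\Q G$. The centre of $S(\chi)$ is the field of values $\Q(\chi)$, and its degree is $\chi(1)$. The Frobenius--Schur indicator
\[
\nu(\chi)=\frac1{|G|}\sum_{g\in G}\chi(g^2)
\]
is $1$, $0$ or $-1$ according as the $\R$-span of $\rho(G)$ is a matrix algebra over $\R$, $\CC$ or $\HH$. It is $0$ if and only if $\chi\neq\bar\chi$ \cite[\S13.2]{Serre}. Moreover $\iota(G)=\sum_\chi\nu(\chi)\chi(1)$ \cite[Corollary 4.6]{Isaacs}.

\subsection{Criterion for a single character}
Call a finite-dimensional simple $\Q$-algebra \emph{allowed} if it is a division algebra or an exceptional matrix algebra, and call $\chi$ \emph{allowed} if $S(\chi)$ is. So $G$ has \Mexc{} if and only if all its irreducible characters are allowed.

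\begin{lemma}\label{lem:allowed}
Let $\chi\in\Irr(G)$.
\begin{enumerate}[(1)]
\item Property \Mexc{} passes to subgroups and quotients.
\item If $\chi(1)=2$, then $\chi$ is allowed if and only if $S(\chi)$ is a division algebra or $\Q(\chi)$ lies in an imaginary quadratic field. The former holds if $\nu(\chi)=-1$.
\item If $\chi(1)>2$, then $\chi$ is allowed if and only if $S(\chi)$ is a division algebra or $\chi$ is rational of degree $4$ with $\nu(\chi)=-1$.
\item If a subgroup of index $2$ of $G$ is abelian of exponent dividing $4$ or $6$, then $G$ has \Mexc.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple algebra $S=\Ma_n(D)$ with $n\ge2$ is exceptional if and only if $\R\otimes_\Q S$ is $\Ma_2(\R)$, $\Ma_2(\CC)$ or $\Ma_2(\HH)$. This gives the equivalences in (2) and (3). If $\chi(1)=2$ and $\nu(\chi)=-1$, then $S(\chi)$ embeds in $\HH$, which completes (2).

It also follows that $S$ is allowed if and only if $S$ has no zero divisors or $\R\otimes_\Q S$ has no three non-zero orthogonal idempotents. Both properties pass to subalgebras, unital or not. A simple component of the group algebra of a subgroup or quotient of $G$ embeds in a simple component of $\Q G$, so (1) holds.

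In (4) the non-linear irreducible characters are induced from the given subgroup. They have degree $2$ and values in $\Q(\zeta_4)$ or $\Q(\zeta_3)$.
\end{proof}

\section{A semidirect product decomposition}

In this section we prove parts (1)--(4) of Theorem \ref{thm:A}. Observe first, as in \cite{Sehgal}, that
\begin{equation}\label{eq:dedekind}
\text{if $\Q X$ has no matrix component, then every subgroup $Y$ of $X$ is normal,}
\end{equation}
because the idempotent $\widehat Y$ is then central. In particular, the next theorem applies to all non-nilpotent groups with \Mexc.

\begin{theorem}\label{thm:structure}
If $\Q G$ has \Mexc{} and a matrix component, then parts \textup{(1)}, \textup{(3)} and \textup{(4)} of Theorem \ref{thm:A} hold.
\end{theorem}

\subsection{Restriction on the action}
The proof uses the following lemma twice.

\begin{lemma}\label{lem:orbit}
Let $V$ be abelian and suppose that $V\rtimes H$ has \Mexc. Then the orbits of $H$ on $\Irr(V)$ have length at most $2$. If $\{\lambda,\bar\lambda\}$ is an orbit of length $2$, then $\lambda+\bar\lambda$ is rational.
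\end{lemma}

\begin{proof}
Let $\lambda\in\Irr(V)$ have stabiliser $T\ne H$. Extend $\lambda$ to $VT$ by making it trivial on $T$, and induce to $VH$. We obtain an irreducible character $\chi$ of degree $[H:T]$ with $\chi|_H=\Ind_T^H1$. The trivial character occurs once in $\chi|_H$, so $\widehat H$ acts as an idempotent matrix of rank one. Hence $S(\chi)$ is split, that is, $S(\chi)\cong\Ma_{[H:T]}(\Q(\chi))$. Therefore $[H:T]=2$, and $\Q(\chi)$ is $\Q$ or imaginary quadratic. If the orbit is $\{\lambda,\bar\lambda\}$, then $\chi$ is real, hence rational, and $\chi|_V=\lambda+\bar\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $g$ have odd order and normalise a $2$-subgroup $P$. The group $(P/\Phi(P))\rtimes\langle g\rangle$ has \Mexc{} by Lemma \ref{lem:allowed}(1). The orbits of $\langle g\rangle$ have odd length, so $g$ acts trivially on $P/\Phi(P)$ by Lemma \ref{lem:orbit}. By (G2) and (G1), $G=A\rtimes Q$ with $|A|$ odd and $Q$ a $2$-group.

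The character degrees of $A$ are odd, while exceptional matrix algebras have degree $2$ or $4$. So $\Q A$ has no matrix component, and $A$ is abelian by \eqref{eq:dedekind} and (G3). By (G2), $A=A_-\times A_+$ with $A_-=[A,Q]$ and $A_+=\Cen_A(Q)=A\cap\ZZ(G)$.

Since $[A_-,Q]=A_-$, no non-trivial $\lambda\in\Irr(A_-)$ is $Q$-invariant. By Lemma \ref{lem:orbit} its orbit is a pair $\{\lambda,\lambda'\}$. The product $\lambda\lambda'$ is invariant, so $\lambda'=\bar\lambda$. Thus $\lambda+\bar\lambda$ is rational, and $\lambda$, being of odd order, has order $3$. Hence $A_-$ is an elementary abelian $3$-group. An element of $Q$ fixes or inverts each $\lambda$, and a group is never the union of two proper subgroups. So each element of $Q$ centralises or inverts $A_-$. This proves (3) and (4) of Theorem \ref{thm:A}.

It remains to see that $\exp(A_+)\mid3$. Choose an irreducible character $\lambda\times\theta$ of $G=A_+\times A_-Q$ such that $S(\lambda\times\theta)=\Q(\lambda)S(\theta)$ has zero divisors. Replacing $\lambda$ by a character of order $\exp(A_+)$ can only enlarge this algebra. It is then an exceptional matrix algebra whose centre contains a root of unity of odd order $\exp(A_+)$. Hence $\exp(A_+)\mid3$.
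\end{proof}

\subsection{Nilpotency class}
The next result is part (2) of Theorem \ref{thm:A}. It is not needed for Theorems \ref{thm:B} and \ref{thm:C}. The reduction to a wreath product follows Roquette \cite{Roq}.

\begin{proposition}\label{prop:class}
A $2$-group $P$ with \Mexc{} has class at most $3$.
\end{proposition}

\begin{proof}
Since $P$ embeds in the product of the groups $P/\ker\chi$, we may assume that $P\subseteq S(\chi)$ for a faithful $\chi\in\Irr(P)$. A dihedral, semidihedral or generalised quaternion group of class greater than $3$ maps onto $D_{16}=C_8\rtimes C_2$, which violates Lemma \ref{lem:orbit}. By (G4) we may therefore assume that $P$ has a normal subgroup $\{\pm1,\pm u\}\cong C_2\times C_2$.

Now $f=(1+u)/2$ is a non-trivial idempotent. So $S(\chi)\cong\Ma_2(D)$ is exceptional and $fS(\chi)f\cong D$. The group $P$ permutes the two eigenspaces of $u$ transitively, so it embeds in $U\wr C_2$, where $U=\Cen_P(u)f\subseteq fS(\chi)f$. The elements of $D$ have degree at most $2$ over $\Q$, so $U$ has no element of order $8$. By (G4), $U$ embeds in $Q_8$. Thus $P$ embeds in $W=Q_8\wr C_2$.

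Let $W$ act on $\qa{-1}{-1}{\Q}\cong\Q^4$, with $(a,b)$ acting by $x\mapsto ax\bar b$ and the swap $\tau$ by $x\mapsto\bar x$. The kernel is the central subgroup $\{\pm(1,1)\}$. It contains all fourth powers, because $((a,b)\tau)^4=((ab)^2,(ba)^2)$. So the image $\bar P\le\GL_4(\Q)$ of $P$ has exponent dividing $4$, and it suffices to show that $\bar P$ has class at most $2$.

As $\Ma_4(\Q)$ is not allowed, the irreducible constituents of $\CC^4$ under $\bar P$ have degree at most $2$. Let $X$ be the image of $\bar P$ in a constituent of degree $2$, written in monomial form. For antidiagonal $x\in X$ the square $x^2=-\det x$ is scalar, so $\det x=\pm1$. These elements generate $X$. Hence for diagonal $x\in X$ the square $x^2$ has determinant $1$ and diagonal entries $\pm1$, so it is scalar too. Thus $X/\ZZ(X)$ is elementary abelian, as required.
\end{proof}

\section{Non-nilpotent groups: the indicator criterion}\label{sec:criterion}

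In this section and the next, $G$ is any group of the form \eqref{eq:shape}, and $t\in Q\setminus C$. As $t$ induces an involution on $A$, we have $A=A_-\times A_+$, where $t$ inverts $A_-\ne1$ and $A_+=A\cap\ZZ(G)$. Our aim is to express \Mexc{} through the numbers
\[
\eps(\psi)=\frac1{|C|}\sum_{s\in Q\setminus C}\psi(s^2),\qquad\psi\in\Irr(C),
\]
introduced by Gow \cite{Gow}; see also \cite{Murray}. Since $\sum_\psi\psi(1)\psi$ is the regular character of $C$, they satisfy the well-known relation
\begin{equation}\label{eq:count}
\sum_{\psi\in\Irr(C)}\eps(\psi)\psi(1)=\iota(Q\setminus C)\ge0 .
\end{equation}

\begin{theorem}\label{thm:criterion}
Suppose that $3\nmid|\ZZ(G)|$. Then $G$ has \Mexc{} if and only if $Q$ has \Mexc{} and every $\psi\in\Irr(C)$ satisfies one of the following:
\begin{enumerate}
\item[\textup{(I1)}] $\psi$ is linear and $\psi^2=1$;
\item[\textup{(I2)}] $\psi$ is linear, $\psi^t=\psi$, and either $\psi^4=1$ or $\psi(t^2)$ generates $\psi(C)$;
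\item[\textup{(I3)}] $\psi$ is linear and $\eps(\psi)=-1$;
\item[\textup{(I4)}] $\psi$ is rational of degree $2$, $\psi^t=\psi$, and $\eps(\psi)=-1$.
\end{enumerate}
\end{theorem}

We say that $(Q,C)$ \emph{satisfies} (I) if every $\psi\in\Irr(C)$ satisfies one of (I1)--(I4).

\subsection{The induced characters}
Let $\omega\in\Irr(A)$ with $\omega^t\ne\omega$, and let $\psi\in\Irr(C)$. The character
\begin{equation}\label{eq:chi}
\chi=\Ind_{A\times C}^G(\omega\times\psi)
\end{equation}
is irreducible. It equals $\omega\times\psi+\omega^t\times\psi^t$ on $A\times C$ and vanishes elsewhere. Let $\rho$ be the induced representation affording it.

\begin{lemma}\label{lem:induced}
With this notation the following hold.
\begin{enumerate}[(1)]
\item If an automorphism of $\Q(\zeta_3,\psi)$ sends $(\omega,\psi)$ to $(\omega^t,\psi^t)$, then it has order $2$ and its fixed field is $\Q(\chi)$. If there is none, then $\Q(\chi)=\Q(\zeta_3,\psi)$. In both cases $[\Q(\chi):\Q]\ge[\Q(\psi):\Q]$.
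\item If $A=A_-$, then $\nu(\chi)=\eps(\psi)$. In particular $\eps(\psi)\in\{0,\pm1\}$, and $\eps(\psi)\ne0$ if and only if $\psi^t=\bar\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism of $\Q(\zeta_3,\psi)$ fixes $\chi$ if and only if it sends $\omega\times\psi$ to itself or to $\omega^t\times\psi^t$. Only the identity does the former. Moreover $\zeta_3\notin\Q(\psi)$, since $C$ is a $2$-group. This proves (1).

For (2), the sum of $\chi(g^2)$ over $g\in A\times C$ is zero, because $\sum_{a\in A}\omega(a^2)=0$. For $a\in A$ and $s\in Q\setminus C$ we have $(as)^2=s^2$ and $\chi(s^2)=\psi(s^2)+\psi^s(s^2)=2\psi(s^2)$. Hence $\nu(\chi)=\eps(\psi)$. As $\omega^t=\bar\omega$, the character $\chi$ is real exactly when $\psi^t=\bar\psi$.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Here $A=A_-$. So the irreducible characters of $G$ are those of $G/A\cong Q$ and the characters \eqref{eq:chi} with $\omega\ne1$. We show that such a $\chi$ is allowed if and only if $\psi$ satisfies one of (I1)--(I4). If (I1) holds, then $\chi(1)=2$ and $\Q(\chi)\subseteq\Q(\zeta_3)$, so $\chi$ is allowed. Three cases remain.

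\emph{Case 1: $\psi$ is non-linear.} Suppose that $S(\chi)$ is a division algebra. By (G4) the non-abelian group $\rho(C)$ contains anticommuting elements $i,j$ of square $-1$. For $1\ne\zeta\in\rho(A)$, the elements $2\zeta+1$ and $i+j+ij$ are commuting square roots of $-3$, so they agree up to sign. But only the first commutes with $i$, a contradiction.

By Lemma \ref{lem:allowed}(3), $\chi$ is therefore allowed if and only if it is rational of degree $4$ with $\nu(\chi)=-1$. By Lemma \ref{lem:induced} this is equivalent to (I4).

\emph{Case 2: $\psi$ is linear of order $n\ge4$ and $\psi^t\ne\psi$.} By Lemma \ref{lem:induced}(1), $[\Q(\chi):\Q]\ge4$ unless $n=4$ and $\psi^t=\bar\psi$, in which case $\Q(\chi)=\Q(\sqrt3)$. So $\chi$ is allowed if and only if $S(\chi)$ is a division algebra. This holds when $\eps(\psi)=-1$, by Lemma \ref{lem:allowed}(2).

Conversely, let $S(\chi)$ be a division algebra. The group $\rho(Q)$ is non-abelian because $\psi^t\ne\psi$, so it is generalised quaternion. All its elements outside the abelian subgroup $\rho(C)$ of index $2$ have square $-1$. Hence $\eps(\psi)=-1$, which is (I3).

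\emph{Case 3: $\psi$ is linear of order $n\ge4$ and $\psi^t=\psi$.} Now $\eps(\psi)=0$, so only (I2) can apply. Put $K=\Q(\zeta_n)$ and $\alpha=\psi(t^2)$. The group $\rho(C)$ consists of scalars, and $S(\chi)$ is generated over $K$ by the anticommuting matrices $\diag(\sqrt{-3},-\sqrt{-3})$ and $\rho(t)$. Thus
\[
S(\chi)\cong\qa{-3}{\alpha}{K}.
\]
For $n=4$ this is allowed. For $n\ge8$ it is allowed exactly when it is a division algebra, that is, when $\alpha=x^2+3y^2$ has no solution in $K$. If $\alpha$ does not generate $\psi(C)$, then it is a square in $K$ and there is a solution.

Suppose that $\alpha$ has order $n\ge8$ and that $\alpha=x^2+3y^2$. A prime of $K$ above $3$ is unramified, so $x^2$ and $3y^2$ have different valuations at it. Hence $x$ is a unit there and $\alpha\equiv x^2$. The residue field $\F_3(\zeta_n)$ then contains a primitive $2n$-th root of unity. This is impossible, since $3$ has order $n/4$ modulo $n$ and order $n/2$ modulo $2n$. So $\chi$ is allowed if and only if (I2) holds.
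\end{proof}

\section{Classification of the non-nilpotent groups with \texorpdfstring{\Mexc}{(Mexc)}}

We keep the notation of Section \ref{sec:criterion}. After dealing with central elements of order $3$, we determine the pairs that satisfy (I). The following remark will produce the factors $C_2^m$. Suppose that $Q=Q_0Z$, where $Z\le C$ is elementary abelian and central in $Q$. Choosing a complement of $Q_0\cap Z$ in $Z$, we get
\begin{equation}\label{eq:split}
(Q,C)\cong(Q_0\times C_2^m,\ (Q_0\cap C)\times C_2^m).
\end{equation}
Note also that $Q'=[C,Q]$, so that a linear character of $C$ is $Q$-invariant if and only if it is trivial on $Q'$.

\subsection{Central elements of order three}
\begin{proposition}\label{prop:central}
If $C$ is elementary abelian, then $G$ has \Mexc. If $3$ divides $|\ZZ(G)|$, then the converse holds.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{lem:allowed}(4), applied to $A\times C$. For the second, take $\omega\in\Irr(A)$ non-trivial on both $A_-$ and $A_+$, so that $\omega^t\notin\{\omega,\bar\omega\}$. Let $\psi\in\Irr(C)$ and let $\chi$ be as in \eqref{eq:chi}. Then $\rho(A)\cong C_3\times C_3$, so $S(\chi)$ is not a division algebra. Moreover $\Q(\chi)=\Q(\zeta_3,\psi)$ by Lemma \ref{lem:induced}(1). By Lemma \ref{lem:allowed}, $\chi$ is allowed only if $\psi$ is linear and rational. If this holds for all $\psi$, then $C$ is elementary abelian.
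\end{proof}

\subsection{Abelian Sylow 2-subgroups}
\begin{proposition}\label{prop:Qabelian}
If $Q$ is abelian, then $Q=\langle y\rangle\times E$ and $C=\langle y^2\rangle\times E$ for suitable $y$ and $E$. The pair satisfies \textup{(I)} if and only if $\exp(E)\mid4$.
\end{proposition}

\begin{proof}
In a basis of $Q$, let $y$ have least order among the members outside $C$. Multiplying the other members outside $C$ by $y$ gives a basis as required. Take $t=y$. All characters of $C$ are invariant, so (I) says that $\psi(y^2)$ generates $\psi(C)$ whenever $\psi$ has order at least $8$. If $\exp(E)\mid4$ this holds, because the cyclic $2$-group $\psi(C)$ is generated by $\psi(y^2)$ and the proper subgroup $\psi(E)$. Otherwise it fails for a character of order $8$ of $C/\langle y^2\rangle\cong E$.
\end{proof}

\subsection{Abelian kernel}
\begin{proposition}\label{prop:abelian}
Suppose that $Q$ is non-abelian and that $C$ is abelian but not elementary abelian. Then $(Q,C)$ satisfies \textup{(I)} if and only if it is as in Theorem \ref{thm:B}\textup{(ii)}.
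\end{proposition}

\begin{proof}
Assume (I). Let $\delta_1$ and $\delta_2$ be the characteristic functions of the subgroups $\Irr(C/C^2)$ and $\Irr(C/Q')$ of $\Irr(C)$. Then
\begin{equation}\label{eq:pointwise}
\eps(\psi)\le\delta_1(\psi)+\delta_2(\psi)-1\qquad\text{for all }\psi\in\Irr(C).
\end{equation}
This is clear if $\psi$ lies in both subgroups. If it lies in exactly one, then $\psi^t\ne\bar\psi$ and $\eps(\psi)=0$. If it lies in neither, then (I3) holds. Summing \eqref{eq:pointwise} and using \eqref{eq:count} gives
\[
0\le\frac1{|C^2|}+\frac1{|Q'|}-1 .
\]
Both $C^2$ and $Q'$ are non-trivial. Hence $C^2=\langle u\rangle$ and $Q'=\langle w\rangle$ have order $2$, and \eqref{eq:pointwise} is always an equality. It reads $\eps(\psi)=\frac12(\psi(u)+\psi(w))$. Since characters separate the elements of $\Q C$,
\[
\frac1{|C|}\sum_{s\in Q\setminus C}s^2=\frac{u+w}2 .
\]

Choose $r\in Q\setminus C$ with $r^2=w$. For $c\in C$ we have $wc^2[c,r]=(rc)^2\in\{u,w\}$, so $c^2=1$ if and only if $[c,r]=1$. Thus $Z=\{c\in C\mid c^2=1\}$ is central in $Q$, and it has index $|C^2|=2$ in $C$. Take $c\in C\setminus Z$ and put $v=rc$. Then $v^2=u$ and $r^v=rw=r^{-1}$. So $Q_0=\langle r,v\rangle$ is $Q_8$ if $u=w$ and $R$ if $u\ne w$, and $Q_0\cap C=\langle rv,r^2\rangle$. Now apply \eqref{eq:split}.

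Conversely, write the pairs in (ii) in this form. Then $C$ has exponent $4$, $C^2=\langle v^2\rangle$, $Q'=\langle r^2\rangle$, and every element of $Q\setminus C=rZ\cup vZ$ has square $r^2$ or $v^2$. So $\psi$ satisfies (I1) if $\psi(v^2)=1$, (I2) if $\psi(r^2)=1$, and (I3) otherwise.
\end{proof}

\subsection{Non-abelian kernel}\label{sec:nonabelian}
We first define the seven pairs. The group $N(i)$ is generated by $a,b,t$ and central involutions $z,w$, where $w=z$ for $i\le2$ and $w\ne z$ for $i\ge3$. Its relations are $[a,b]=z$ and those in the middle part of the table below. It is thus a central extension of $C_2^3$ by $\langle z,w\rangle$. We put $C(i)=\langle a,b,w\rangle$. The last two columns are used in the proof.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc|cc}
i&a^2&b^2&t^2&[a,t]&[b,t]&(c_1^2,c_2^2,c_3^2)&(a,b,t)\\\hline
1&z&1&z&1&1&(1,1,z)&(c_3,c_1,t_3)\\
2&z&z&1&1&1&(z,z,z)&(c_3,c_1,t_4)\\\hline
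3&z&1&w&1&wz&(1,1,z)&(c_3,c_1,t_3)\\
4&z&1&z&w&1&(z,1,1)&(c_1,c_3,t_2)\\
5&z&z&w&1&w&(z,z,z)&(c_3,c_1,t_3)\\\hline
6&z&w&wz&1&1&(w,w,z)&(c_3,c_1,t_4)\\
7&1&w&z&1&1&(w,wz,1)&(c_3,c_1,t_1)
\end{array}
\end{equation}
These are the pairs of \cite[Section 6.3]{CJT2}, with the same numbering. The generator $c$ used there is our $t$ for $i=1,2,6,7$ and our $w$ for $i=4$. The generators $(r,v)$ for $i=6$ and $(l,x)$ for $i=7$ are our $(a,b)$.

\begin{proposition}\label{prop:nonabelian}
Suppose that $C$ is non-abelian. Then $(Q,C)$ satisfies \textup{(I)} if and only if it is as in Theorem \ref{thm:B}\textup{(iii)} or \textup{(iv)}.
\end{proposition}

We first use the count \eqref{eq:count} to turn (I) into a statement about squares.

\begin{lemma}\label{lem:squares}
Let $C$ be non-abelian and put $Z=\ZZ(C)$. Then \textup{(I)} holds if and only if the following three conditions hold.
\begin{enumerate}[(a)]
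\item $C'=\langle z\rangle$ has order $2$, and $Z$ is elementary abelian, central in $Q$ and of index $4$ in $C$.
\item The four cosets $t_1Z,\dots,t_4Z$ forming $Q\setminus C$ can be numbered so that $t_1^2=t_2^2=z$ and either $t_3^2,t_4^2\notin Z$, or $(t_3^2,t_4^2)=(w,wz)$ with $w\in Z$.
\item $C^2=\langle z\rangle$ or $Q'=\langle z\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (I) and put $k=[C:C']$. By (I4) there are $(|C|-k)/4$ non-linear characters in $\Irr(C)$, and each contributes $-2$ to \eqref{eq:count}. Hence
\[
0\le k-\frac{|C|-k}2 .
\]
This says that $|C'|\le3$, so $|C'|=2$.

For both implications we may now assume that $C'=\langle z\rangle$ has order $2$. A non-linear $\psi\in\Irr(C)$ satisfies $\psi(cz)=-\psi(c)$, and every $c\in C\setminus Z$ is conjugate to $cz$. So $\psi$ vanishes outside $Z$, and $\psi|_Z=[C:Z]^{1/2}\mu$ for some $\mu\in\Irr(Z)$ with $\mu(z)=-1$. All such $\mu$ occur, and they generate $\Irr(Z)$. Thus (a) says precisely that all non-linear $\psi$ are rational, $Q$-invariant and of degree $2$.

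Assume (a). Then squaring is constant on each coset of $Z$. For $\psi$ and $\mu$ as above,
\[
\eps(\psi)=\frac14\sum_{j=1}^4\psi(t_j^2)=\frac12\mu(\xi)-1,\qquad\text{where }\ \xi=-2z+\sum_{j\,:\,t_j^2\in Z}t_j^2\in\Q Z .
\]
So $\eps(\psi)=-1$ for all non-linear $\psi$ if and only if every character of $Z$ annihilates $(1-z)\xi$, that is, if and only if $z\xi=\xi$. This clearly follows from (b). Conversely, let $z\xi=\xi$. The coefficient of $z$ in $\xi$ equals that of $1$, which is non-negative. So we may assume that $t_1^2=t_2^2=z$. Then $\xi$ is the sum of those of $t_3^2,t_4^2$ that lie in $Z$, and $z\xi=\xi$ gives (b).

Finally assume (a) and (b). Then $C$ has exponent $4$. No linear $\psi$ satisfies (I3), because $\eps(\psi)$ is an average of roots of unity and one of them is $\psi(t_1^2)=\psi(z)=1$. Hence (I) holds if and only if every character of $C/C'$ is trivial on $C^2/C'$ or on $Q'/C'$. Since $\Irr(C/C')$ is not the union of two proper subgroups, this is (c).
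\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonabelian}]
Assume (a)--(c) of Lemma \ref{lem:squares}. We treat the two alternatives in (b).

\emph{Case 1: $t_3^2\notin Z$.} Put $r=t_3$ and $u=t_1r\in C$. The coset $rZ$ has order $4$, and $t_1Z$ is an involution outside $C/Z$. Hence $t_1,u\notin\langle r\rangle Z$. It follows that $Q=\langle r,u\rangle Z$ and $C=\langle r^2,u\rangle Z$, so $[r^2,u]=z$. Since $u^2\in Z$, the relation $(ur^{-1})^2=z$ gives
\[
r^u=r^{-1}u^2z .
\]
Thus $u$ inverts $r^2$, and so $r^4=z$. Also $[r,u]\notin Z$, so (c) gives $u^2\in\langle z\rangle$. If $u^2=1$, then $r^u=r^3$ and $(\langle r,u\rangle,\langle r^2,u\rangle)\cong(SD_{16},D_8)$. If $u^2=z$, then $r^u=r^{-1}$ and this pair is $(Q_{16},Q_8)$. By \eqref{eq:split} we obtain (iv).

\emph{Case 2: $(t_1^2,t_2^2,t_3^2,t_4^2)=(z,z,w,wz)$.} Now $Q/Z\cong C_2^3$. Therefore $t_1t_2t_3t_4\in Z$ and
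\begin{equation}\label{eq:polar}
[x,y]=x^2y^2(xy)^2\qquad\text{for all }x,y\in Q .
\end{equation}
The elements $c_j=t_jt_4$, $j=1,2,3$, represent the non-trivial cosets of $Z$ in $C$, and
\[
c_1^2c_2^2c_3^2=[c_1,c_2]=z .
\]
Exchanging $t_1$ and $t_2$ exchanges $c_1^2$ and $c_2^2$. Exchanging $t_3$ and $t_4$ does the same and also replaces $w$ by $wz$. We list the possible triples $(c_1^2,c_2^2,c_3^2)$.
\begin{itemize}
\item Let $w\in\langle z\rangle$. We may take $w=z$. Then $c_j^2=z[t_j,t_4]$, so $c_j^2\in\langle z\rangle$ under either alternative in (c). As $t_1,t_2,t_3$ may be permuted freely, we get $(1,1,z)$ or $(z,z,z)$.
\item Let $w\notin\langle z\rangle$ and $C^2=\langle z\rangle$. Up to exchanging $t_1$ and $t_2$, we get $(1,1,z)$, $(z,1,1)$ or $(z,z,z)$.
\item Let $w\notin\langle z\rangle$ and $Q'=\langle z\rangle$. By \eqref{eq:polar} the triple is $(w,w,1)$ modulo $\langle z\rangle$. Up to the two exchanges, we get $(w,w,z)$ or $(w,wz,1)$.
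\end{itemize}
These are the seven rows of \eqref{eq:table}. Define $a,b,t$ by the last column. By \eqref{eq:polar} they satisfy the relations of $N(i)$, and they form a basis modulo $Z$. So \eqref{eq:split}, with $Q_0=\langle a,b,t,z,w\rangle$, gives (iii).

\smallskip
Conversely, (a) is clear for all pairs in (iii) and (iv). For those in (iv), written as in Case 1, we have $(ur)^2=(ur^3)^2=z$, the squares of $r$ and $r^3$ are not in $Z$, and $C^2=\langle z\rangle$. For those in (iii), the squares of $t,at,bt,abt$ are $z,z,w,wz$ in some order. Moreover $C^2=\langle z\rangle$ if $i\le5$, and $Q'=\langle z\rangle$ if $i\ge6$. So (b) and (c) hold as well.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofAB}
\begin{proof}[Proof of Theorem \ref{thm:B}]
A non-nilpotent group with \Mexc{} has the form \eqref{eq:shape}, by \eqref{eq:dedekind} and Theorem \ref{thm:structure}. So let $G$ be of that form. By Proposition \ref{prop:central} we may assume that $C$ is not elementary abelian and that $3\nmid|\ZZ(G)|$. By Propositions \ref{prop:Qabelian}--\ref{prop:nonabelian}, the pair $(Q,C)$ satisfies (I) if and only if it is in the list (i)--(iv).

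In view of Theorem \ref{thm:criterion}, it remains to check that each $Q$ in the list has \Mexc. A direct factor $C_2^m$ only repeats the simple components, so we omit it. In (i), $Q$ is abelian. In (ii) and (iii), $Q$ has exponent $4$ and an abelian subgroup of index $2$; for (iii), note that $t$ commutes with $a$ or with $b$. So Lemma \ref{lem:allowed}(4) applies, as it does to $D_8$. The irreducible characters of $SD_{16}$ and $Q_{16}$ that do not factor through $D_8$ have degree $2$. Their field is $\Q(\sqrt{-2})$ for $SD_{16}$. For $Q_{16}$ their field is $\Q(\sqrt2)$ and their indicator is $-1$. So they are allowed by Lemma \ref{lem:allowed}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After Theorem \ref{thm:structure} and Proposition \ref{prop:class}, only (5) is left, and only for non-abelian $C$. In that case (I) holds by Proposition \ref{prop:central} and Theorem \ref{thm:criterion}, so $Z=\ZZ(C)$ has index $4$ in $C$ by Lemma \ref{lem:squares}. Choose $L/Z\le C/Z$ of order $2$ and normal in the $2$-group $Q/Z$. Then $A\times L$ is abelian, normal in $G$ and of index $2$ in $\Fit(G)$.
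\end{proof}

\section{The rational isomorphism problem for \texorpdfstring{\Mexc}{(Mexc)} groups}\label{sec:iso}

Theorem \ref{thm:C} is the combination of the two propositions below. For a non-trivial elementary abelian $3$-group $A$, an integer $m\ge0$ and $j\in\{3,4\}$, write $G_j=A\rtimes(N(j)\times C_2^m)$, with the action described before Theorem \ref{thm:C}.

\begin{proposition}\label{prop:separate}
Let $G$ be non-nilpotent with \Mexc, and suppose that $\Q H\cong\Q G$ and $H\not\cong G$. Then, for some $A$ and $m$, the groups $G$ and $H$ are isomorphic to $G_3$ and $G_4$ in some order.
\end{proposition}

\begin{proposition}\label{prop:twins}
The Sylow $2$-subgroups of $G_3$ and $G_4$ are not isomorphic, but $\Q G_3\cong\Q G_4$.
\end{proposition}

\subsection{Invariants of the rational group algebra}
The algebra $\Q G$ determines $|G|$, as well as the degrees and the fields of the irreducible characters. Its commutative part is $\Q[G/G']$, and an abelian group is determined by its rational group algebra \cite{PW}. So $\Q G$ determines $G/G'$. Finally it determines $\iota(G)=\sum_\chi\nu(\chi)\chi(1)$. Indeed, a factor $\Ma_k(\R)$, $\Ma_k(\CC)$ or $\Ma_k(\HH)$ of $\R G$ contributes $k$, $0$ or $-2k$ to this sum.

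In the following proof, the first paragraph and the treatment of elementary abelian $C$ follow \cite[Section 8]{CJT2}.

\begin{proof}[Proof of Proposition \ref{prop:separate}]
Theorem \ref{thm:structure} applies to both $G$ and $H$. We have $G'=A_-\times Q'$ and $G/G'\cong A_+\times Q/Q'$. So $G$ and $H$ have the same
\[
n:=|A_-|,\qquad|A_+|,\qquad|Q|,\qquad|Q'|\qquad\text{and}\qquad Q/Q' .
\]
In particular $H$ is non-nilpotent, since $n\ge3$. Each group is determined by $n$, $|A_+|$ and its Sylow pair, so we have to recover the pair within Theorem \ref{thm:B}. We know whether $Q$ is abelian. We also know whether $C$ is, because this happens exactly when all character degrees of $G$ are at most $2$. Finally we know
\[
\iota(G)=\iota(C)+n\,\iota(Q\setminus C).
\]

\emph{Case 1: $Q$ is abelian.} Then $Q=\langle y\rangle\times E$ as in Proposition \ref{prop:Qabelian}, with $\exp(E)\mid4$. As $Q$ is known, it suffices to find the order of $y$. It is $2$ if and only if $Q\setminus C$ contains an involution, that is, if and only if $\iota(G)>\iota(Q)$. Otherwise it is $\exp(Q)$.

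\emph{Case 2: $C$ is abelian and $Q$ is not.} We have $\iota(G)\ge|Q|/2$ if $C$ is elementary abelian, and $\iota(G)=|Q|/4$ for the pairs in (ii). The two families in (ii) differ in the exponent of $Q/Q'$, and $|Q|$ gives $m$.

Let $C$ be elementary abelian. As a module over $\F_2[Q/C]$ it is the product of a free module $F$ and a trivial module $T$. Here $Q'=[F,t]=\Cen_F(t)$ and $|F|=|Q'|^2$. We have $t^2\in Q'\times T$ and $(tc)^2=t^2[c,t]$ for $c\in C$, so we can choose $t$ with $t^2\in T$. The pair is then determined by $|F|$, by $|T|$ and by whether $t^2=1$. The last condition holds if and only if $Q/Q'$ is elementary abelian.

\emph{Case 3: $C$ is non-abelian.} The groups in (iv) have a character with field $\Q(\sqrt{\pm2})$. Those in (iii) have exponent $12$, so they have none. Counting the cosets of $Z$ with trivial square gives the following values, where $|Z|=|Q|/8$.
\[
\begin{array}{c|ccccccc|cc}
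&N(1)&N(2)&N(3)&N(4)&N(5)&N(6)&N(7)&SD_{16}&Q_{16}\\\hline
\iota(G)/|Z|&n+3&n+1&3&3&1&1&2&3&1
\end{array}
\]
Moreover $|N(5)'|=4$ and $|N(6)'|=2$. As $n\ge3$, all families are separated except those of $N(3)$ and $N(4)$. Again $|Q|$ gives $m$.
\end{proof}

\subsection{The exceptional family}
\begin{proof}[Proof of Proposition \ref{prop:twins}]
We use the elements $t_1,\dots,t_4,c_1,c_2,c_3$ from the proof of Proposition \ref{prop:nonabelian}. A subgroup isomorphic to $Q_8$ exists if and only if there are cosets $xZ$, $yZ$ and $xyZ$ with the same non-trivial square. In rows $3$ and $4$ of \eqref{eq:table}, the only non-trivial square that occurs three times is $z$. It occurs at $t_1,t_2,c_3$ in row $3$ and at $t_1,t_2,c_1$ in row $4$. Since $t_1t_2\in c_3Z$, the group $N(3)\times C_2^m$ contains $Q_8$ and $N(4)\times C_2^m$ does not.

For the group algebras we may assume that $m=0$, so that $Z=\langle z,w\rangle$. By \eqref{eq:polar} the squares of the seven cosets determine the Sylow pair, and the same is true modulo a subgroup of $Z$. Modulo $\langle z\rangle$, these squares agree in rows $3$ and $4$. Modulo $\langle w\rangle$ or $\langle wz\rangle$, both rows become row $1$ after renumbering $t_1,\dots,t_4$. Hence $G_3/Y\cong G_4/Y$ for every non-trivial subgroup $Y$ of $Z$.

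The kernel of an irreducible character of $G_j$ contains either all of $Z$ or exactly one of its three subgroups of order $2$. Therefore
\[
\Q G_j\times\Q[G_j/Z]\times\Q[G_j/Z]\cong\Q[G_j/\langle z\rangle]\times\Q[G_j/\langle w\rangle]\times\Q[G_j/\langle wz\rangle].
\]
Comparing simple components gives $\Q G_3\cong\Q G_4$.
\end{proof}

\end{document}
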